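# Short proofs for the exponential parts and Moser reduction of Pfaffian systems with normal crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barkatou, Maddah and Abbas proved that the exponential parts of an integrable Pfaffian system with normal crossings are those of its associated ordinary systems. Their proof rests on a formal reduction theorem in two variables. We give a short proof, for any number of variables, that uses only the classical normal form of an ordinary system. The spectral projectors are obtained as limits of differential operators whose coefficients do not involve the other variables, so they can be specialized. We also give a short proof of the second main result of that paper, the compatible Moser criterion. The several-variable normal form, previously an input, follows from the same method.

## 1. Results and previous work

Let $\mathcal O=\mathbb C[[x_1,\dots,x_m]]$, let $K$ be its fraction field, and put $\delta_i=x_i\,\partial/\partial x_i$. A *completely integrable Pfaffian system with normal crossings* is a system

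$$\delta_iY=A^{(i)}Y,\qquad A^{(i)}\in M_n(\mathcal O[1/x_i]),\qquad 1\le i\le m,\tag{1}$$

whose operators $L_i=A^{(i)}-\delta_i$ commute. The change of basis $Y=TZ$ replaces $A^{(i)}$ by

$$T[A^{(i)}]=T^{-1}(A^{(i)}T-\delta_iT).$$

A *ramification* substitutes $x_i^s$ for $x_i$ and multiplies $A^{(i)}$ by $s$. It preserves the hypotheses.

A *normal form* of (1) is a system obtained by ramifications and a change of basis over the fraction field, in which the matrices are simultaneously block diagonal with blocks $a_iI+N_i$. Here $a_i\in\mathbb C[1/x_i]$, and $N_i$ is constant and strictly upper triangular. The polar parts of the $a_i$, counted with the block sizes, are the *$x_i$-exponential parts*. (In [BMA] they are divided by the variable, because the normal form is written with ordinary partial derivatives.)

The paper [BMA] names two main results, its Theorems 3 and 4. We prove both. The first is the case $m=2$ of the following theorem.

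**Theorem A.** *The $x_i$-exponential parts of (1), with multiplicities, are those of the ordinary system obtained from $\delta_iY=A^{(i)}Y$ by setting $x_j=0$ for all $j\ne i$.*

For the second, take $m=2$, with variables $x,y$ and matrices $A,B$. Write

$$A=x^{-p}\bigl(A_0(y)+A_1(y)x+\cdots\bigr),\qquad r=\operatorname{rank}A_0\ge1,$$

and let $q\ge0$ be such that $y^qB\in M_n(\mathcal O)$. The Moser rank of $A$ is $p+r/n$, and it exceeds $1$ exactly when $p\ge1$. A change of basis $T$ lowers it exactly when $x^pT[A]$ has no pole along $x=0$ and its value there has rank less than $r$.

**Theorem B.** *Let $p\ge1$. The following are equivalent.*

1. *Some $T\in GL_n(K)$ lowers the Moser rank of $A$.*
2. *The polynomial $\theta(\lambda)=x^r\det(\lambda I+A_0/x+A_1)\big|_{x=0}$ is zero.*
3. *Some $T=U\operatorname{diag}(I_d,xI_{n-d})$ with $U\in GL_n(\mathbb C[[y]])$ lowers the Moser rank of $A$ and is compatible with the system, meaning that $x^pT[A]$ and $y^qT[B]$ have entries in $\mathcal O$.*

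### Previous proofs

The existence of normal forms is due to Charrière [C] for two variables, and to Charrière–Gérard [CG] and van den Essen–Levelt [EL] in general.

The difficulty in Theorem A is that a normalizing transformation need not be defined, or invertible, at $y=0$. The proof in [BMA] overcomes this by quoting a refined reduction theorem from that theory (its Proposition 2), which supplies a transformation that can be specialized. Barkatou, Jaroschek and Maddah [BJM] extended Theorem A to $m$ variables. One can also approach it through the more general theory of formal decompositions with parameters: see Babbitt–Varadarajan [BV], Schäfke [S], André [A, §3] and Kedlaya [Ke].

In one variable, Theorem B is Moser's criterion [M]. The proof in [BMA] uses two lemmas and two propositions, partly imported from [BMA2]. It brings the leading coefficients to a special $4\times4$ block form and then checks compatibility block by block.

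### What is new

The statements are known. The contribution is the proofs, which I have not found in the literature.

* **Theorem A (§2).** No reduction is carried out over a ring of parameters, and no transformation is specialized. We specialize projectors, and the Chinese remainder theorem shows that this is allowed. No result on several variables or on parameters is quoted.
* **Theorem B (§3).** One canonical subspace replaces the successive block normalizations. It gives both the drop in rank and the compatibility. Only linear algebra over a principal ideal domain is used.
* **Normal forms (§4).** A short continuation of §2 proves their existence for all $m$. This section is not used for Theorems A and B.

Several ingredients are familiar. Step 1 below is a formal version of the usual isomonodromy argument. Extracting solutions by limits of differential operators is a standard device for nonsingular and regular connections; see [Ka, §8] and [Ke]. Growth of iterates is used in [A, Lemme 3.1.1] to bound the Poincaré–Katz rank of a specialization. The implication $1\Rightarrow2$ in Theorem B follows Moser's argument, and singular matrix pencils are used for Moser reduction by Barkatou and Pflügel [BP].

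## 2. Proof of Theorem A

### The one-variable input

Put $\delta=x\,d/dx$. We use the classical theorem that defines the exponential parts of an ordinary system ([L]; [PS, Theorem 3.1]).

**Hukuhara–Turrittin–Levelt theorem.** *Let $k$ be an algebraically closed field of characteristic $0$, and let $A\in M_n(k((x)))$. After a ramification, there is $T\in GL_n(k((x)))$ such that*

$$T[A]=\bigoplus_w\,(wI+C_w),\tag{2}$$

*where the $w\in x^{-1}k[x^{-1}]$ are distinct and each $C_w\in M_{n_w}(k)$ is upper triangular.*

The $w$ are the exponential parts, with multiplicities $n_w$. Call the columns of $T$ the *normal basis*. Let $k((x))^n=\bigoplus V_w$ be the corresponding decomposition, with projectors $\pi_w$.

The *order* of a vector is the least $x$-adic order of its coordinates. A sequence is *bounded* if its orders are bounded below. Boundedness and $x$-adic convergence do not depend on the basis. We write $\deg$ for the degree in $1/x$, with $\deg0=0$.

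Put $L=A-\delta$, and let $u\in x^{-1}k[x^{-1}]$. In the normal basis,

$$L-u=(w-u)+(C_w-\delta)\quad\text{on }V_w.\tag{3}$$

If $w=u$, this operator does not lower orders. Otherwise it lowers the order of every nonzero vector by exactly $\deg(w-u)\ge1$. Hence

$$V_u=\{v:\ \text{the sequence }((L-u)^\ell v)_{\ell\ge0}\text{ is bounded}\},\tag{4}$$

where $V_u=0$ if $u$ does not occur in (2). In particular, the $w$ and $n_w$ do not depend on $T$.

### Setting

Fix $i$. Write $x=x_i$ and $A=A^{(i)}$, and let $y$ denote the other variables. Put $R=\mathbb C[[y]]$, and let $k$ be an algebraic closure of $\operatorname{Frac}R$. Then $A$ has entries in $R((x))=R[[x]][1/x]\subset k((x))$. A superscript $0$ denotes evaluation at $y=0$.

Ramify $x$ so that (2) exists both for $A$ over $k$ and for $A^0$ over $\mathbb C$. The symbols $T,w,C_w,V_w,\pi_w$ refer to $A$.

The field $k$ contains the power series in ramified $y$-variables, since these are integral over $R$. So the $i$-th equation of any normal form of (1) is, after grouping blocks, a form (2) over $k$. By uniqueness, its exponential parts are the $w$. It therefore suffices to show that the $w$, with multiplicities $n_w$, are the exponential parts of $A^0$.

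### Step 1. The diagonal entries of (2) lie in $\mathbb C[1/x]$

Let $a=w+c$, where $c$ is an eigenvalue of $C_w$. Choose $v\ne0$ with $Lv=av$. Fix $j\ne i$, and extend $\delta_j$ to $k$ and then coefficientwise to $k((x))$.

The operator $D=\delta_j-A^{(j)}$ commutes with $L$. It does not lower orders in the standard basis, because $A^{(j)}$ has no pole in $x$. So, for a new variable $z$,

$$v_z=e^{zD}v=\sum_{\ell\ge0}\frac{z^\ell}{\ell!}D^\ell v$$

is a nonzero vector in $k[[z]]((x))^n$. By the Leibniz rule,

$$Lv_z=e^{zD}(av)=a_zv_z,\qquad\text{where } a_z=e^{z\delta_j}a\in k[[z]][1/x].$$

Let $f$ be the last nonzero coordinate of $v_z$ in the normal basis. Since (2) is triangular, $bf-\delta f=a_zf$ for some diagonal entry $b\in k[1/x]$. Thus

$$b-a_z=\delta f/f=\operatorname{ord}f+O(x).$$

The left side is a polynomial in $1/x$, so it is an integer. Taking the coefficient of $z$ gives $\delta_ja=0$.

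Finally, an element of $k$ killed by all the $\delta_j$, $j\neq i$, lies in $\mathbb C$. Indeed, differentiating its monic minimal polynomial over $\operatorname{Frac}R$ shows that the coefficients are constants, so the element is algebraic over $\mathbb C$.

### Step 2. The projectors have entries in $R((x))$

The set $\mathcal M=R((x))^n$ is $x$-adically closed in $k((x))^n$. It is stable under $L$ and under multiplication by $\mathbb C[x,1/x]$. Fix an exponential part $u$ and a vector $v\in\mathcal M$, and put

$$v_d=\sum_{\deg(w-u)\le d}\pi_wv.$$

Then $v_d=v$ for large $d$, and $v_0=\pi_uv$. It suffices to show, for $d\ge1$, that $v_d\in\mathcal M$ implies $v_{d-1}\in\mathcal M$.

By Step 1, the operator $\xi=x^d(L-u)$ preserves $\mathcal M$. For $\deg(w-u)\le d$, let $c_w\in\mathbb C$ be the coefficient of $x^{-d}$ in $w-u$. It is zero exactly when $\deg(w-u)\le d-1$. By (3), the operator $\xi-c_w$ raises orders on $V_w$ by at least $1$, in the normal basis. In particular, complex polynomials in $\xi$ do not lower orders there.

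By the Chinese remainder theorem, choose $f_N\in\mathbb C[X]$ with

$$f_N\equiv1\pmod{X^N},\qquad f_N\equiv0\pmod{(X-c_w)^N}\quad\text{whenever }c_w\ne0.$$

If $c_w=0$, then $f_N(\xi)-1$ raises orders on $V_w$ by at least $N$. If $c_w\ne0$, then $f_N(\xi)$ does. Therefore

$$v_{d-1}=\lim_{N\to\infty}f_N(\xi)\,v_d\in\mathcal M.$$

### Step 3. Set $y=0$

By Step 2, the matrix $\pi_w^0$ is defined. It is an idempotent of trace $n_w$, so it has rank $n_w$.

Let $v$ be a column of $\pi_w$. By (4), the sequence $(L-w)^\ell v$ is bounded. It lies in $\mathcal M$, and setting $y=0$ does not lower orders. So the sequence $(A^0-\delta-w)^\ell v^0$ is bounded too.

By (4) applied to $A^0$, the polynomial $w$ is an exponential part of $A^0$ with multiplicity at least $n_w$. Since $\sum n_w=n$, all these multiplicities are exact and $A^0$ has no other exponential parts. ∎

## 3. Proof of Theorem B

Put $R=\mathbb C[[y]]$ and $F=\mathbb C((y))$, so that $K\subset F((x))$.

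We begin with a remark on determinants. Let $C=C_0/x+C_1+O(x)$ be a matrix over $F((x))$, with $\operatorname{rank}C_0=\rho$. Choose bases of the source and target $F^n$ in which $C_0=\operatorname{diag}(I_\rho,0)$. Multiply the first $\rho$ rows of $\lambda+C$ by $x$ and set $x=0$. The result is block triangular, which shows:

> $(*)$ The series $x^\rho\det(\lambda+C)$ has no pole at $x=0$. Its value there is, up to a factor in $F^\times$, the determinant of the pencil $\lambda+C_1:\ker C_0\to\operatorname{coker}C_0$.

The implication $3\Rightarrow1$ is trivial.

### Proof of $1\Rightarrow2$

By the Smith normal form, $T=Px^\alpha Q$, where $P,Q\in GL_n(F[[x]])$ and $\alpha$ is a diagonal integer matrix. Differentiating gives

$$T^{-1}(A-G)T=T[A]+H,$$

where

$$G=(\delta_xP)P^{-1}=O(x),\qquad H=Q^{-1}(\alpha Q+\delta_xQ)=O(1).$$

Hence

$$\det\bigl(\lambda+x^{p-1}(A-G)\bigr)=\det\bigl(\lambda+x^{p-1}(T[A]+H)\bigr).$$

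Since $p\ge1$, the computation behind $(*)$ shows that the left side is $x^{-r}(\theta(\lambda)+O(x))$, while the right side has a pole of order less than $r$. So $\theta=0$.

### Proof of $2\Rightarrow3$

**The subspace.** Let $J=A_0F^n$ and

$$\mathcal Z=\{v\in F[\lambda]^n:\ A_0v=0,\ \ (\lambda+A_1)v\in A_0F[\lambda]^n\}.$$

Since $\theta=0$, the pencil in $(*)$ has a nonzero kernel over $F(\lambda)$. Clearing denominators gives $\mathcal Z\ne0$. Let $W\subset F^n$ be the span of all coefficients of all elements of $\mathcal Z$.

For $v=\sum v_j\lambda^j\in\mathcal Z$, we have $A_0v_j=0$ and $v_{j-1}+A_1v_j\in J$ for every $j$. In particular, the leading coefficient of a nonzero $v$ lies in $J$. Thus

$$A_0W=0,\qquad A_1W\subset W+J,\qquad W\cap J\ne0.\tag{5}$$

**Its invariance.** Write $B=\beta_0+\beta_1x+\cdots$ with $\beta_j\in M_n(F)$, and put $D=\delta_y-\beta_0$. Integrability says that

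$$\delta_xB+BA=\delta_yA+AB.$$

Since $p\ge1$ and $\delta_xB=O(x)$, the coefficients of $x^{-p}$ and $x^{1-p}$ give

$$[D,A_0]=0,\qquad [D,A_1]=\beta_1A_0-A_0\beta_1.$$

Let $v\in\mathcal Z$, with $(\lambda+A_1)v=A_0u$. Then

$$A_0Dv=0,\qquad(\lambda+A_1)Dv=A_0(Du+\beta_1v).$$

So $D\mathcal Z\subset\mathcal Z$. Taking coefficients and using the Leibniz rule gives $DW\subset W$.

**The transformation.** The module $R^n/(W\cap R^n)$ is torsion-free, hence free. So there is $U\in GL_n(R)$ whose first $d=\dim W$ columns span $W$. The change of basis $U$ conjugates $A_0,A_1,D$ and is compatible with the system. We may therefore assume that $W$ is spanned by the first $d$ standard vectors.

In $2\times2$ block notation, the relations $A_0W=0$ and $DW\subset W$ say that

$$A_0^{11}=0,\qquad A_0^{21}=0,\qquad\beta_0^{21}=0.$$

For $S=\operatorname{diag}(I_d,xI_{n-d})$ and any matrix $X$,

$$S^{-1}XS=\begin{pmatrix}X^{11}&xX^{12}\\x^{-1}X^{21}&X^{22}\end{pmatrix}.$$

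Also $S[A]=S^{-1}AS-\operatorname{diag}(0,I_{n-d})$ and $S[B]=S^{-1}BS$. So $x^pS[A]$ and $y^qS[B]$ have entries in $\mathcal O$, and

$$x^pS[A]\big|_{x=0}=\begin{pmatrix}0&0\\A_1^{21}&A_0^{22}\end{pmatrix}.$$

The columns of the lower block row span the image of $A_1W+J$ in $F^n/W$. By (5), this is the image of $J$, and its dimension is $r-\dim(W\cap J)<r$. ∎

Because the transformation is compatible, the step can be repeated until $A$ is Moser-irreducible or has no pole.

## 4. Complement: existence of normal forms

The proof of Theorem A did not assume that (1) has a normal form. One more use of the Chinese remainder theorem proves that it does.

**Theorem C** ([C], [CG], [EL]). *After ramification, (1) is brought to a normal form by a matrix in $GL_n(\mathcal S)$, where $\mathcal S=\mathcal O[1/(x_1\cdots x_m)]$.*

*Proof.* For $\mathbf a=(a_1,\dots,a_m)$ with $a_i\in\mathbb C[1/x_i]$, let $E(\mathbf a)$ be the space of vectors in $\mathcal S^n$ killed by a power of each $L_i-a_i$. We show that, after ramification, $\mathcal S^n$ has an $\mathcal S$-basis that is a union of $\mathbb C$-bases of some of these spaces. This suffices, because the commuting nilpotent maps $L_i-a_i$ on such a space can be triangularized simultaneously.

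We use induction on $m$, the case $m=0$ being trivial. Take the notation of §2 with $i=1$.

**Generalized eigenspaces.** Split each $C_w$ by its eigenvalues, and multiply the basis vectors by suitable powers of $x$. This gives

$$k((x))^n=\bigoplus_a k((x))\otimes_kE_a,$$

where $L-a$ is nilpotent on the $k$-space $E_a$ and the $a$ are distinct modulo $\mathbb Z$. By Step 1, they lie in $\mathbb C[1/x]$.

Every $v\in V_w$ is uniquely a convergent sum of terms $x^jv_{a,j}$, where $v_{a,j}\in E_a$ and $a$ has polar part $w$. The operator $L-w$ acts on $x^jE_a$ with the single eigenvalue $a-w-j$, and these complex numbers are distinct. Moreover, $L-a$ is injective on $V_{w'}$ for $w'\ne w$, by (3). So $E_a$ is the set of all vectors killed by a power of $L-a$.

**A basis with entries in $R((x))$.** Let $v\in V_w\cap\mathcal M$, and choose one of its terms. For each $N$, some complex polynomial in $L-w$ fixes that term and kills all the other terms with $j\le N$. It preserves $\mathcal M$ and every $x^jE_a$ in $V_w$. Letting $N\to\infty$ shows that all $v_{a,j}$ lie in $\mathcal M$.

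Together with Step 2, this shows that every standard basis vector is a limit of $\mathbb C[x,1/x]$-combinations of vectors in $\bigcup_a(E_a\cap\mathcal M)$. Subspaces of $\mathbb C((x))^n$ are closed, so the values of these vectors at $y=0$ span $\mathbb C((x))^n$. Choose $n$ of them as the columns of a matrix $P$ with $\det P^0\ne0$. Since $\sum\dim_kE_a=n$, the columns consist of a $k$-basis of each $E_a$.

**Invertibility.** Put $g=\det P$. Taking the trace of $P[A]$ gives

$$\delta g=hg,\qquad h=\operatorname{tr}A-\sum_a a\dim_kE_a\in R((x)).$$

Hence $h=\operatorname{ord}g+O(x)$. Likewise $h^0=\operatorname{ord}g^0+O(x)$, so $g$ and $g^0$ have the same order. The leading coefficient of $g$ is therefore a unit of $R$, and $P\in GL_n(R((x)))$.

**Induction.** For $j>1$, the operator $L_j$ commutes with $L-a$, so it preserves $E_a$. Thus $P[A^{(j)}]$ is block diagonal, with entries in

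$$k\cap R((x))[1/x_j]=R[1/x_j].$$

For each $a$, these blocks form a system (1) in the $m-1$ variables $y$. Since $P\in GL_n(\mathcal S)$, the corresponding columns of $P$ are a basis of $E_a\cap\mathcal S^n$ over $R[1/(x_2\cdots x_m)]$. This remains true after ramifying $y$, which does not change $k$. Applying the induction hypothesis to each block gives the required basis. ∎
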